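# Upward Planar Morphs, One Weight at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that any two equivalent upward planar straight-line drawings of a connected $n$-vertex directed graph are joined by an upward planar morph with $O(n)$ unidirectional steps. This is asymptotically optimal. It contains the main theorem of Da Lozzo, Di Battista, Frati, Patrignani, and Roselli, whose bounds are $O(n^2)$ in general and $O(n)$ for graphs without transitive edges. The proof encodes the heights of the vertices by positive edge weights, and uses Tutte's spring theorem to change any one weight in two steps.

## 1 Introduction

A *morph* deforms one drawing of a graph continuously into another. It is *planar* if no crossing ever appears. It is *upward planar* if, in addition, every directed edge points upward at all times. The complexity of a morph is its number of *steps*, during each of which every vertex moves along a line at constant speed.

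Planar straight-line morphs exist by theorems of Cairns [4] and Thomassen [14], and Alamdari et al. [2] showed that $O(n)$ steps suffice. These proofs contract edges. Floater and Gotsman [11] instead interpolate the weights in Tutte's spring theorem [15]. Building on an observation of Chambers et al. [5], Erickson and Lin [9] obtained a simple $O(n)$-step morph by changing the weights one edge at a time. None of these methods keeps the edges pointing upward.

Upward planar morphs were introduced by Da Lozzo et al. [7]. Their main theorem gives $O(n^2)$ steps for upward plane graphs and $O(n)$ steps for reduced ones, that is, those without transitive edges. They also show that $\Omega(n)$ steps can be necessary, even for a path. We know of no later simplification or improvement. We prove the following bounds.

1. Every upward plane graph admits morphs with fewer than $46n$ steps (Theorem 4). This implies both parts of the main theorem of [7] and matches its lower bound.
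2. Plane $st$-graphs admit morphs with at most $18n$ steps (Theorem 3).
3. Reduced plane $st$-graphs admit morphs with three steps (Theorem 2). This result and its construction are from [7]. We include them only so that all the upper bounds of that paper are covered.

The idea is to put the weights on a different object. Abrams and Kenyon [1] showed that every choice of positive edge *energies* determines vertex heights that respect a prescribed orientation. Hence energies, unlike spring constants, can be changed freely without any edge turning downward. Our main observation, Lemma 4, is that when one energy changes, the old and the new heights occur in two Tutte drawings whose spring constants differ on a single edge. This settles $st$-graphs directly. It also removes a surplus source or sink in five steps, where [7] performs two complete morphs of an $st$-graph.

From [7] we keep the induction on sources and sinks, the device of drawing a path alongside the boundary of a face, and the way faces are triangulated. We need no biconnectivity augmentation, no case analysis of low-degree vertices, no polygon kernels, no reinsertion of deleted vertices, and no convex redrawing theorem [12]. Apart from textbook facts, the only result used without proof is Tutte's theorem.

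Section 2 fixes the terminology and Section 3 develops the tools. Section 4 treats plane $st$-graphs and Section 5 treats all upward plane graphs. Section 6 lists open problems.

## 2 Preliminaries

As in [7], graphs are simple and connected, and drawings are straight-line. We assume $n\ge2$. The *height* of a point is its $y$-coordinate.

**Upward plane graphs.** A planar drawing of a directed graph is *upward planar* if $a$ is lower than $b$ for every edge $ab$. Two such drawings are *equivalent* if, at every vertex, they have the same left-to-right order of the outgoing edges and the same left-to-right order of the incoming edges. An *upward plane graph* is a directed graph with an equivalence class of drawings, and "drawing" then means a member of this class. An edge $ab$ is *transitive* if there is another directed path from $a$ to $b$.

**Morphs.** From now on a *step* is a unidirectional linear morph: the vertices move at constant speeds along parallel lines. If an edge points upward at both ends of a step, then it does so throughout. An upward planar morph preserves the equivalence class, and it restricts to an upward planar morph of every subgraph.

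**Angles.** An angle of a face is *flat* if it lies between an incoming and an outgoing edge. Otherwise it is *small* if it is less than $\pi$, and *large* if it is greater. Each source and each sink has exactly one large angle, and other vertices have none. The angles of a face satisfy [3]

$$\#\text{small}-\#\text{large}=\begin{cases}2&\text{for an inner face,}\\-2&\text{for the outer face.}\end{cases}\tag{1}$$

Indeed, walk around the face keeping it on the left. The direction of travel passes through the horizontal counterclockwise at each small angle, clockwise at each large angle, and nowhere else. In total it makes one full turn, which is clockwise only for the outer face. Equivalent drawings therefore have the same facial walks, the same types of angles, and the same outer face.

**Plane $st$-graphs.** A *plane $st$-graph* $H$ is an upward plane graph with one source $s$ and one sink $t$. Each of its faces is bounded by a left and a right directed path, and for an inner face these form a simple cycle [8].

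A *frame* is a triangle with a horizontal base $\alpha\beta$ and an apex $\omega$ above it. We choose coordinates so that the base has height $0$ and the apex has height $1$. Given a drawing of $H$ in the interior of a frame, add the frame and the edges $\alpha s$, $\beta s$, $t\omega$. We call the result the *framed $st$-graph* $H^\triangle$. Its faces do not depend on the drawing of $H$. Apart from the triangle $\alpha\beta s$, each inner face is bounded by a simple cycle made of two upward paths.

**Framed triangulations.** Let $T$ be a plane triangulation whose outer vertices $\alpha,\beta,\omega$ are fixed at the corners of a frame. Suppose that its inner edges are directed, and that every inner vertex has an incoming and an outgoing edge. A *height function* is a map $y\colon V(T)\to\mathbb R$ with $y(\alpha)=y(\beta)=0$, $y(\omega)=1$, and

$$y(e):=y(b)-y(a)>0\quad\text{for every inner edge } e=ab .$$

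We call $T$ a *framed triangulation* if it has a height function. A *drawing* of $T$ is a planar drawing, with the given faces and frame, whose heights form a height function.

No inner vertex is a local extremum of a height function, so all inner heights lie in $(0,1)$. It follows that every inner edge lies on a directed path from $\{\alpha,\beta\}$ to $\omega$. A *flow* is a positive function on the inner edges whose incoming and outgoing sums agree at every inner vertex. Flows exist: add up one such path through each inner edge.

**Tutte drawings.** Given positive *spring constants* $\lambda$ on the inner edges of $T$, put
$$(Lp)(v)=\sum_{u\text{ adjacent to }v}\lambda(uv)\,\bigl(p(v)-p(u)\bigr)$$
for each inner vertex $v$, ignoring edge directions. By the maximum principle, a function $p$ is uniquely determined by $Lp$ and its three outer values, and these data can be prescribed arbitrarily.

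**Theorem 1 (Tutte [15]; Floater [10]).** *Fix the outer vertices of a simple plane triangulation at the corners of a triangle. For any positive $\lambda$, the placement $p$ of the inner vertices with $Lp=0$ is a planar drawing with the given faces.*

We call $p$ the *Tutte drawing* for $\lambda$. For a height function $y$, the number $(Ly)(v)$ is the sum of $\lambda(e)y(e)$ over the edges entering $v$, minus the same sum over the edges leaving $v$. Hence:

$$\text{if } e\mapsto\lambda(e)\,y(e)\text{ is a flow, then the Tutte drawing for }\lambda\text{ has heights }y.\tag{2}$$

In particular, every height function $y$ occurs in a drawing of $T$: take $\lambda(e)=\varphi(e)/y(e)$ for any flow $\varphi$. Prescribing heights through spring constants goes back to [6, 13].

## 3 Horizontal Morphs and Balanced Morphs

We use two kinds of steps. Both are known, the first from [2] and the second from [5, 9].

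**Lemma 1.** *Two drawings of a framed triangulation, or of a framed $st$-graph, that have the same frame and the same heights are joined by one upward planar step.*

*Proof.* Follow from left to right a horizontal line that crosses the frame and contains no vertex. It first crosses $\alpha\omega$. Whenever it enters an inner face, it leaves through the only other edge of that face that spans its height. So it crosses the same sequence of edges in both drawings.

Every inner vertex has an outgoing edge. Hence the order of the vertices and edges along a horizontal line through an inner vertex is determined by the order along a line slightly above it. Thus all horizontal lines see the same order in both drawings. Linear interpolation moves the vertices horizontally and preserves these strict orders. ∎

**Lemma 2.** *If $\lambda$ and $\lambda'$ differ on at most one edge, then the linear morph between their Tutte drawings is unidirectional and planar.*

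*Proof.* Let the edge be $ab$, and assume $\lambda'(ab)=\lambda(ab)+\sigma$ with $\sigma\ge0$. Let $p_\tau$ be the Tutte drawing obtained from $\lambda$ by adding $\tau\in[0,\sigma]$ on $ab$. Let $L$ be the operator of $\lambda$. Let $g$ vanish at the outer vertices and satisfy $Lg=\mathbf 1_a-\mathbf 1_b$ at the inner ones.

The equations for $p_\tau$ read $Lp_\tau=(\mathbf 1_a-\mathbf 1_b)\,d_\tau$, where $d_\tau=\tau\,(p_\tau(b)-p_\tau(a))$. Hence $p_\tau=p_0+g\,d_\tau$. Substituting this into the definition of $d_\tau$ gives
$$\bigl(1+\tau(g(a)-g(b))\bigr)\,d_\tau=\tau\,d,\qquad\text{where } d=p_0(b)-p_0(a)\neq0 .$$
The scalar factor on the left therefore never vanishes, and $p_\tau=p_0+\gamma(\tau)\,g\,d$ for a continuous real function $\gamma$ with $\gamma(0)=0$. So all vertices move parallel to $d$. By the intermediate value theorem, every drawing of the linear morph from $p_0$ to $p_\sigma$ is some $p_\tau$, and it is planar by Theorem 1. ∎

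Now let $c$ assign a positive *weight* to each inner edge of a framed triangulation $T$. A height function $y$ is *balanced* for $c$ if $e\mapsto c(e)/y(e)$ is a flow. These weights are the energies of Abrams and Kenyon [1], to whom the next lemma is due.

**Lemma 3.** *Every height function is balanced for some weights, and for any weights some height function is balanced.*

*Proof.* Given $y$, take $c(e)=\varphi(e)y(e)$ for a flow $\varphi$.

Given $c$, consider $\sum_e c(e)\log y(e)$ as a function of the inner heights. The height functions form a nonempty bounded open set, and the sum tends to $-\infty$ at its boundary, so it has a maximum. There its derivative with respect to $y(v)$ vanishes:
$$\sum_{e\text{ enters }v}\frac{c(e)}{y(e)}-\sum_{e\text{ leaves }v}\frac{c(e)}{y(e)}=0 .$$
This is the flow condition at $v$. ∎

The next lemma is the heart of the proof.

**Lemma 4 (Changing one weight).** *Let $y$ and $y'$ be balanced for weights $c$ and $c'$ that differ on at most one edge. From any drawing of $T$ with heights $y$, two upward planar steps lead to a drawing with heights $y'$.*

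*Proof.* Define spring constants crosswise by
$$\lambda(e)=\frac{c'(e)}{y(e)\,y'(e)},\qquad \lambda'(e)=\frac{c(e)}{y(e)\,y'(e)} .$$
Then $\lambda y=c'/y'$ and $\lambda'y'=c/y$ are flows. By (2), the Tutte drawings for $\lambda$ and $\lambda'$ have heights $y$ and $y'$, respectively. Lemma 1 takes the given drawing to the first of them. Since $\lambda$ and $\lambda'$ differ on at most one edge, Lemma 2 takes the first to the second. This last step is upward because its two ends are. ∎

Large weights produce tall edges, in the following sense.

**Lemma 5 (Stretching two edges).** *Let $U\subset V(T)$ contain $\omega$ but not $\alpha$ or $\beta$, and suppose that no inner edge leaves $U$. Let $e_1,e_2$ be distinct inner edges entering $U$. From any drawing of $T$, four upward planar steps lead to a drawing whose heights $y$ satisfy $y(e_1),y(e_2)>1/2$.*

*Proof.* Take weights for which the initial heights are balanced. Let $C$ be the total weight of the edges other than $e_1,e_2$, and let $M>C$. Change the weight of $e_1$ to $M$, and then that of $e_2$. By Lemmas 3 and 4, four steps lead to a drawing whose heights $y$ are balanced for the resulting weights $c$.

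Let $\Phi$ be the amount of the flow $\varphi=c/y$ that enters $\omega$. By conservation, $\Phi$ is also the amount that enters $U$. Summation by parts gives $\sum_e\varphi(e)y(e)=\Phi\cdot y(\omega)=\Phi$. Therefore
$$\frac{M}{y(e_1)}+\frac{M}{y(e_2)}\le\Phi=\sum_e c(e)=2M+C .$$
Each term on the left is at least $M$, so each is at most $M+C<2M$. ∎

## 4 Plane $st$-Graphs

In this section $\Gamma_0$ and $\Gamma_1$ are drawings of a plane $st$-graph $H$, with heights $y_0$ and $y_1$.

### 4.1 Reduced Plane $st$-Graphs

This subsection follows [7] and is not used later.

**Theorem 2.** *If $H$ has no transitive edge, then three upward planar steps lead from $\Gamma_0$ to $\Gamma_1$.*

*Proof.* Put $y_\tau=(1-\tau)y_0+\tau y_1$ for $\tau\in[0,1]$. Since the dual of $H$ is acyclic [8], we can build $H$ from its leftmost path by adding the right paths of the inner faces one at a time. Each is attached by its two ends to the current right boundary. Each has an internal vertex, as no edge is transitive.

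Give the leftmost path abscissa $0$, and give the internal vertices of each added path a common abscissa $X$. The heights are bounded uniformly in $\tau$, and so are the ratios $|\Delta x/\Delta y|$ of the edges already placed. So for large $X$, and for all $\tau$, the new path runs strictly to the right of the earlier drawing, except at its ends.

We obtain abscissas $x$ such that $(x,y_\tau)$ is a drawing of $H$ for every $\tau$. These drawings form one vertical step. Lemma 1, applied in a large frame, joins $\Gamma_i$ to $(x,y_i)$ for $i=0,1$. ∎

### 4.2 General Plane $st$-Graphs

**Theorem 3.** *If $H$ has $n$ vertices, then at most $18n$ upward planar steps lead from $\Gamma_0$ to $\Gamma_1$.*

*Proof.* Enclose both drawings in the same frame and extend them to $H^\triangle$. Into each inner face $f$ of the plane graph $H^\triangle$, other than $\alpha\beta s$, insert a vertex $z_f$. Add an edge from the lowest vertex of $f$ to $z_f$, and edges from $z_f$ to all other vertices of $f$. Extend $y_0$ and $y_1$ by giving $z_f$ a height slightly above that of the lowest vertex of $f$.

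This yields a framed triangulation $T$ with height functions $y_0$ and $y_1$. By Euler's formula, $T$ has at most $3n-2$ inner vertices and $m\le 9n-6$ inner edges.

By (2), $T$ has a drawing with heights $y_0$. Lemma 1, applied to $H^\triangle$, takes $\Gamma_0$ to the restriction of this drawing. By Lemma 3, $y_0$ and $y_1$ are balanced for some weights $c_0$ and $c_1$. Turn $c_0$ into $c_1$ one edge at a time, choosing a balanced height function for each intermediate set of weights. By Lemma 4, $2m$ steps lead to a drawing of $T$ with heights $y_1$. One more application of Lemma 1 to $H^\triangle$ reaches $\Gamma_1$. The total is $2m+2\le18n$ steps. ∎

## 5 Upward Plane Graphs

It remains to remove the surplus sources and sinks. Note that the graph $G^+$ in the next lemma does not depend on the drawing.

**Lemma 6.** *Let $G$ be an upward plane graph that is not a plane $st$-graph. There is an upward plane graph $G^+\supset G$, with one more vertex and with one fewer source or sink in total, such that the following holds. From any drawing of $G$, five upward planar steps lead to a drawing that extends to a drawing of $G^+$.*

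*Proof.* **Choosing $G^+$.** Some face $f$ has both a small and a large angle. Otherwise, by (1), the inner faces would have no large angle and the outer face exactly two, so $G$ would be a plane $st$-graph.

Along the boundary of $f$ there are thus a small angle, at a vertex $v$, and a large angle, at a vertex $u$, with only flat angles between them. This part of the boundary is a directed path $P$. After reflecting the plane and reversing all edges if necessary, we may assume that $P=p_0p_1\dots p_k$ runs from $p_0=v$ up to the sink $p_k=u$, with $f$ on its right.

Let $vw$ be the other edge of the small angle at $v$. The vertex $w$ is not on $P$, since otherwise $vw$ would enter $P$ from the right and create a small angle there. Obtain $G^+$ by adding a vertex $z$ and the edges $uz$ and $zw$, where $zw$ enters $w$ immediately to the left of $vw$. This prescribes all the left-to-right orders in $G^+$. The vertex $u$ is no longer a sink, and the other sources and sinks are unchanged. We now show how to reach a drawing with these orders.

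**Building a ladder.** Take any drawing of $G$. Spend one step on a slight shear $(x,y)\mapsto(x,y+\delta x)$ that makes all heights distinct. Fix a vector $d$ pointing into the small angle at $v$. For a small $\varepsilon>0$, place new vertices
$$z=q_0=v+\varepsilon d,\qquad q_i=p_i+(\varepsilon,\varepsilon^2)\quad(1\le i\le k).$$
Draw the path $Q=q_0q_1\dots q_k$, the rungs $p_iq_i$ for $0\le i\le k$, the diagonals $p_{i-1}q_i$ for $1\le i\le k$, and the edge $zw$.

The angle of $f$ at each of $p_1,\dots,p_k$ is flat or large, and it contains the rightward direction. So for small $\varepsilon$ all new edges lie in $f$, point upward, and do not cross, and all heights remain distinct. The new edges form the empty triangle $vzw$ and a thin *ladder* of empty triangles between $P$ and $Q$.

Enclose the drawing in a frame, add segments until it is triangulated, and direct them upward. The result is a drawing of a framed triangulation $T$.

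**Stretching the end rungs.** Let $U$ be the set of vertices reachable from $z$ in $T$. We claim that $u\notin U$. The edge $q_{i-1}q_i$ has on its left the triangle $p_{i-1}q_{i-1}q_i$, in which $p_{i-1}$ is the lowest vertex. So it is the leftmost outgoing edge of $q_{i-1}$. A directed path starting at $z$ therefore cannot get to the left of $Q$ while it is below $q_k$. But $u$ is below $q_k$ and to the left of $Q$, which proves the claim.

Also $v\notin U$, as $v$ is below $z$, while $z,q_k\in U$. Thus the rungs $vz$ and $uq_k$ both enter $U$. By Lemma 5, four steps lead to a drawing of $T$ in which $y(z)-y(v)>1/2$ and $y(q_k)-y(u)>1/2$. All heights lie in $[0,1]$, so
$$y(v)<y(u)<\tfrac12<y(z)<y(q_k).$$

**Inserting $uz$.** The ladder is bounded on the left by $P$ followed by $uq_k$, and on the right by $vz$ followed by $Q$. Between the heights $y(u)$ and $y(z)$, its sides now lie on the single edges $uq_k$ and $vz$. This part of the ladder is a trapezoid with opposite corners $u$ and $z$. So the segment $uz$ points upward and runs through the interior of the ladder, which meets neither $G$ nor $zw$.

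The edge $zw$ still enters $w$ immediately to the left of $vw$, because $vzw$ is a face of $T$. Keeping only $G$, $uz$, and $zw$ therefore gives a drawing of $G^+$. ∎

The main theorem follows.

**Theorem 4.** *Any two drawings of an $n$-vertex upward plane graph $G$ are joined by an upward planar morph with fewer than $46n$ unidirectional steps.*

*Proof.* Apply Lemma 6 to both drawings, obtaining two drawings of the same upward plane graph $G^+$, and repeat. The graph $G$ has at most $n$ sources and sinks. So after at most $n-2$ rounds we have two drawings of one plane $st$-graph with at most $2n-2$ vertices. Join them by Theorem 3, and restrict all the morphs to $G$. The number of steps is at most $2\cdot5(n-2)+18(2n-2)<46n$. ∎

*Remark.* The argument for reduced upward plane graphs in the arXiv version of [7] augments such a graph to a *reduced* plane $st$-graph. This is not always possible. Take sources $a=(-1,0)$ and $b=(1,0)$, each joined to the sinks $u=(0,1)$ and $w=(0,2)$. In any plane $st$-graph extending this embedding, a directed path from $u$ to the sink must leave the inner face through $w$, which makes $aw$ transitive. Theorem 4 establishes the linear bound without such an augmentation.

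## 6 Conclusions and Open Problems

Changing one weight at a time gives upward planar morphs with $O(n)$ steps for all upward plane graphs. Together with the lower bound of [7], this shows that the worst-case number of steps is $\Theta(n)$.

That lower bound does not apply to plane $st$-graphs. The question in [7] of whether they admit morphs with $O(1)$ steps is not answered here, and even a sublinear bound would be interesting. Our proof also bounds only the number of steps. The balanced heights solve a convex program and may be irrational, and we make no claim about running time or precision. Can a linear number of steps be achieved with coordinates of polynomial bit length?
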